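\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ACM}{\ensuremath{\mathcal{A-CM}}}
\newcommand{\ACT}{\ensuremath{\mathcal{A-CT}}}

\title{Average Consensus at the Noiseless Rate: Optimal Averaging Times Under Link Failures and Channel Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the time needed for average consensus when links fail at random and channels are noisy. Each node broadcasts one number in $[-1,1]$ per round. Each link works with probability at least $p$ and adds noise of variance at most $\sigma^2$, with arbitrary dependence across links. We give two algorithms, both sending one bit per round. In $\ACM$ the nodes are anonymous and know only their own link weights and a bound $\gamma$ on the spectral gap. It converges almost surely to the exact average, and reaches root mean square error $\epsilon$ in
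\[
O\!\left(\frac{1+\sigma^2}{p}\cdot\frac{\log(1/\epsilon)}{\sqrt{\gamma}}\right)
\]
rounds. The constant depends on neither the number of nodes nor their degrees. We prove a matching minimax lower bound over all protocols. The second algorithm, $\ACT$, uses a given shortest path tree and takes $O(p^{-1}(1+\sigma^2)(D+\log(1/\epsilon)))$ rounds on any graph of diameter $D$. For a fixed channel and small $\epsilon$, this is order optimal among one-bit protocols on every graph. Both results follow from a coding theorem that runs linear network dynamics over noisy links with constant overhead, although such an overhead is impossible for general distributed protocols.
\end{abstract}

\textbf{Keywords:} Consensus, link failures, channel noise, averaging time, acceleration, tree codes, small gain

\section{Introduction}
\label{sec:intro}

In average consensus, the $N$ nodes of a network compute the mean of their data by talking only to their neighbors. Over perfect links, a linear iteration with momentum reaches accuracy $\epsilon$ in $O(\gamma^{-1/2}\log(1/\epsilon))$ rounds, where $\gamma$ is the spectral gap of the weight matrix \cite{MGS,Olshevsky}. Kar and Moura \cite{KM} studied the problem when links fail at random \emph{and} the surviving links add noise. They found a dilemma between bias and variance: each iteration improves the agreement but injects noise into the average. Their first algorithm uses decaying weights and converges to a random limit with positive variance. Their second restarts and averages, and takes time polynomial in $1/\epsilon$.

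The question behind both algorithms is how much time imperfect links really cost. Let $p$ bound the availability of a link from below, let $\sigma^2$ bound its noise variance, and put
\begin{equation}
\Upsilon=\frac{1+\sigma^2}{p}.
\end{equation}
Up to a constant, $\Upsilon$ is the number of rounds needed to carry \emph{one bit over one link} with error probability $1/4$. We show that $\Upsilon$ is also the whole price of imperfect communication, for networks of any size and degree.

The algorithm $\ACM$ (coded consensus with momentum) uses no identifiers, routing or acknowledgments. Its averaging time is $O(\Upsilon\gamma^{-1/2}\log(1/\epsilon))$ (Theorem~\ref{th:cm}). There are networks of gap at least $\gamma$ on which no protocol does better, even if it is nonlinear, randomized and fully informed of the topology (Theorem~\ref{th:lower}). The minimax averaging time is therefore
\begin{equation}
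\label{eq:headline}
\Theta\!\left(\frac{1+\sigma^2}{p}\cdot\frac{\log(1/\epsilon)}{\sqrt\gamma}\right)
\end{equation}
in all four parameters at once. The algorithm $\ACT$ (coded consensus on a tree) is for known topologies. It takes $O(\Upsilon(D+\log(1/\epsilon)))$ rounds, where $D$ is the diameter. One-bit protocols need $\Omega(D+\log(1/\epsilon))$ rounds on \emph{every} graph when $\epsilon<1/(3N^2)$, even over perfect links (Theorem~\ref{th:ct}).

The main difficulty is that a node of large degree is almost always wrong about some of its neighbors, so it cannot wait until it has decoded them all. Our nodes never wait. They treat decoding errors as a disturbance that the dynamics must absorb, and the link weights, which sum to one, replace the union bound over neighbors. This needs a disturbance that is small \emph{relative to the current signal}, and a finite-rate quantizer cannot ensure that when its input grows suddenly \cite{Martins}. Here, however, every signal is produced by the network itself. Each node can therefore enlarge its quantizer range in advance, when it sees its neighbors enlarge theirs. A convex potential shows that this warning arrives in time, even though it also travels over the noisy links. The outcome is a general coding theorem for linear networks (Theorem~\ref{th:coding}).

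\textbf{Comparison with existing literature.} Linear schemes for noisy consensus have errors that decay at best polynomially in time \cite{KM,HM,RW}; see \cite{Tutorial} for a recent account. Noorshams and Wainwright \cite{NW} obtain diameter scaling on several graph families, again in time polynomial in $1/\epsilon$. With coding, Carli, Como, Frasca and Garin \cite{CCFG} obtain time polylogarithmic in $1/\epsilon$ over broadcast erasure channels.

Exponential convergence on one fixed network is not new. As recorded in \cite{XR}, it follows by running a quantized consensus algorithm inside the simulation of Rajagopalan and Schulman \cite{RS}. That route loses twice. First, the simulation slows the algorithm by a factor of order $\log(\Delta+1)$, where $\Delta$ is the largest degree. The same term appears in the tree code scheme of Sukhavasi and Hassibi \cite{SH}, which treats erasures of unquantized packets. For general protocols a growing slowdown is unavoidable: it is $\Omega(\log N/\log\log N)$ on a star \cite{BEGH}, although special highly connected graphs escape it \cite{ABEGH}. Second, the quantized algorithms lose factors that grow with the network, even without noise. In \cite{CFFZ} the number of levels can depend on $N$, and in \cite{LFXZ} the one-bit rate deteriorates with $N$. The compressed gossip of \cite{KSJ} is not accelerated, and its accelerated version \cite{TU} is proved for relative compression error $O(N^{-2})$. Lower bounds on computation time are in \cite{ASD,XR}, and the $\gamma^{-1/2}$ barrier for noiseless gossip methods is in \cite{Scaman}.

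We borrow several ingredients. Tree codes are due to Schulman \cite{Schulman}, and their role in control was identified by Sahai and Mitter \cite{SM}. Zooming quantizers come from \cite{BL}. Error feedback and cumulative messages are used to preserve the average in \cite{CFFZ,KSJ,HVD}. Our momentum iteration discretizes the Hessian-damped flow of \cite{AABR}. Our lower bound uses the information percolation argument of \cite{ES,PW}.

To our knowledge, the following are new: i)~an overhead for noisy consensus that is independent of size and degree; ii)~the accelerated rate with one noisy bit per round; iii)~the minimax law~(\ref{eq:headline}); iv)~the order $D+\log(1/\epsilon)$ on all graphs; and v)~the coding theorem behind them.

Sections~\ref{sec:prelim} and~\ref{sec:model} give the background and the model. Section~\ref{sec:cm} treats the coding theorem, $\ACM$ and the lower bound. Section~\ref{sec:ct} treats $\ACT$, and Section~\ref{sec:concl} concludes. Two proofs are in the Appendix.

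\section{Elementary Facts on Graphs and Tree Codes}
\label{sec:prelim}

The network is a connected undirected graph $G=(V,E)$ with $N\ge2$ nodes and diameter $D$. The neighborhood of $n$ is $\Omega_n$. A \emph{weight matrix} $W=[w_{nl}]$ is symmetric and nonnegative, has $W\one=\one$, and has $w_{nl}=0$ for $l\notin\Omega_n\cup\{n\}$. The eigenvalues of $L=I-W$ lie in $[0,2]$. The second smallest, $\lambda_2(L)$, is the \emph{gap}. The letter $C$ denotes universal constants, which may change from line to line.

We use two known results. The first follows from \cite{Bollobas} and Cheeger's inequality.

\emph{Expanders.} There is $c_H>0$ such that, for every large even $n_0$, some $3$-regular graph $H$ on $n_0$ vertices has combinatorial Laplacian with second eigenvalue at least $c_H$.

\emph{Tree codes} \cite{Schulman}. For every finite alphabet $\Sigma$ there are an integer $B$ and a map from finite strings over $\Sigma$ to \emph{letters} in $\{\pm1\}^B$ with the following property. The codeword of a string is the sequence of letters of its nonempty prefixes. If two strings of length $t$ have longest common prefix of length $t-\tau$, their codewords differ in at least $\tau/2$ of the last $\tau$ letters. (The code for unbounded lengths follows from the finite ones by K\"onig's lemma.)

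\section{Distributed Averaging with Imperfect Communication}
\label{sec:model}

Node $n$ holds a real number $a_n$, and all nodes want $r=\frac1N\sum_n a_n$. In round $i$, each node $l$ broadcasts one number $s_l(i)\in[-1,1]$, computed from its input and its past receptions. The link from $l$ to $n\in\Omega_l$ has a state $J_{nl}(i)\in\{0,1\}$. On its port for $l$, node $n$ receives
\begin{equation}
s_l(i)+\zeta_{nl}(i)\quad\text{if }J_{nl}(i)=1,\qquad\text{an erasure mark if }J_{nl}(i)=0 .
\end{equation}
This is the model of \cite{KM} with an amplitude limit, without which noise could be defeated by amplification. A protocol is \emph{one-bit} if always $s_l(i)\in\{\pm1\}$.

Let $\widehat r_n(i)$ be the estimate of node $n$ after $i$ rounds. The \emph{averaging time} $T(\epsilon)$ is the first round from which
\begin{equation}
\sup_{\mathbf a\in[-1,1]^N}\ \frac1N\sum_n\E\,(\widehat r_n(i)-r)^2\le\epsilon^2
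\end{equation}
holds at all later rounds. We define $T_{\max}(\epsilon)$ in the same way, with $\max_n$ in place of $\frac1N\sum_n$. Throughout, $\epsilon\le1/2$.

\section{$\ACM$: Coded Consensus with Momentum}
\label{sec:cm}

\subsection{Problem Formulation and Assumptions}

Let $\mathcal H_i$ be the $\sigma$-field generated by the inputs, any randomness used by the nodes, and all events on all links before round $i$.

\begin{itemize}
\item[\textbf{1)}] \textbf{Random Link Failures}: $\PP(J_{nl}(i)=1\mid\mathcal H_i)\ge p$ for every link and round.
\item[\textbf{2)}] \textbf{Channel Noise}: Given $\mathcal H_i$ and $J_{nl}(i)=1$, the noise $\zeta_{nl}(i)$ has mean zero and variance at most $\sigma^2$.
\item[\textbf{3)}] \textbf{Weights}: There is a weight matrix $W$ with $\lambda_2(I-W)\ge\gamma$, where $0<\gamma\le1$. Node $n$ knows its own row of $W$.
\end{itemize}

The nodes know $p$ and $\sigma^2$. Nothing is assumed about the joint law of different links, and the two directions of a link may fail separately. Both link failure models of \cite{KM} satisfy~1): take for $G$ the support of the mean Laplacian, and for $p$ the least link probability.

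\subsection{A Result on Linear Iterations over Noisy Links}
\label{sec:coding}

Fix $\kappa=2^{-13}$ and $\Lambda=2^{12}$. A \emph{linear network} is a finite set of \emph{agents}, at most two per node, with a nonnegative matrix $W$ satisfying $W\one\le\one$. In this subsection $W$ need not be symmetric. We require that $w_{nl}>0$ only when agents $n$ and $l$ are at equal or adjacent nodes.

Time is divided into \emph{steps}, each made of a fixed number of rounds. In step $t$, agent $n$ chooses a real \emph{move} $u_n(t)$. Its \emph{state} is the vector defined by
\begin{equation}
\label{eq:net}
\xi_n(t+1)=A\xi_n(t)+\mathbf b\,u_n(t)+\mathbf b'\sum_l w_{nl}u_l(t).
\end{equation}
The agent knows $\xi_n(0)$ and its row of $W$. It would like to play $\mathbf c^T\xi_n(t)$, but it knows its neighbors' moves, and hence its own state, only through the channel. Its \emph{defect} is
\begin{equation}
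q_n(t)=u_n(t)-\mathbf c^T\xi_n(t).
\end{equation}
With $|\cdot|$ the maximum norm, we assume that for all $\xi$
\begin{equation}
\label{eq:normal}
|A\xi|\le2|\xi|,\qquad|\mathbf b|,|\mathbf b'|\le1,\qquad|\mathbf c^T\xi|\le\kappa|\xi| .
\end{equation}

\textbf{The link protocol.} Let $M\ge1$ be an integer. In step $t$ an agent emits a symbol $(j_t,k_t)$ from
\[
\Sigma=\{-12,\dots,12\}\times\{-M^2,\dots,M^2\}.
\]
A string of symbols determines a sequence of \emph{scales} and moves by
\begin{equation}
\label{eq:symbols}
g(0)=1,\qquad g(t+1)=2^{j_t}g(t),\qquad u(t)=k_t\,g(t)/M .
\end{equation}
All agents use the same tree code over $\Sigma$. In step $t$, agent $n$ does the following.
\begin{enumerate}
\item \emph{Decode.} For each $l$ with $w_{nl}>0$, it finds a string of length $t$ whose codeword is nearest, in Hamming distance, to the letters received from $l$. By~(\ref{eq:symbols}), this gives estimates of all past moves of $l$ and an estimate $\widetilde g_{nl}(t)$ of $g_l(t)$. Agents at the same node are read exactly.
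\item \emph{Recompute.} It runs~(\ref{eq:net}) from time $0$ with these estimates, and obtains $\widetilde\xi_n(t)$. An earlier decoding error thus disappears from $\widetilde\xi_n$ once it is corrected.
\item \emph{Move.} It clips $\mathbf c^T\widetilde\xi_n(t)$ to $[-Mg_n(t),Mg_n(t)]$ and rounds toward zero to a multiple of $g_n(t)/M$. The result is $u_n(t)$.
\item \emph{Rescale.} It computes
\begin{equation}
\label{eq:request}
R_n(t)=|\widetilde\xi_n(t)|+\kappa\sum_l w_{nl}\widetilde g_{nl}(t).
\end{equation}
The new scale $g_n(t+1)$ is the least of the numbers $2^jg_n(t)$, $|j|\le12$, that is at least $R_n(t)$. If there is none, it is $\Lambda g_n(t)$.
\item \emph{Broadcast.} It sends the next letter of its codeword, repeating each bit a fixed number of times.
\end{enumerate}
The sum in~(\ref{eq:request}) is the advance warning described in Section~\ref{sec:intro}. Moves are never retracted, and $|u_n(t)|\le M\Lambda^t$.

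Call a vector $\pi\ge0$ \emph{admissible} if $\pi^TW\le\pi^T$. For $\rho\in[1/2,1]$ and a finite horizon $t_1$, put
\begin{equation}
\|X\|_\pi^2=\sum_n\pi_n|X_n|^2,\qquad\tn X^2=\sum_{t=0}^{t_1}\rho^{-2t}\,\E\|X(t)\|_\pi^2 .
\end{equation}
All such norms below are finite, because the moves are bounded on a finite horizon. The next theorem is proved in Appendix~\ref{app:coding}.

\begin{theorem}[Coding theorem for linear networks]
\label{th:coding}
Let Assumptions~\textbf{1)} and~\textbf{2)} hold, and let $0<\vartheta\le1$. One can choose $M$ and the number of repetitions, in terms of $\vartheta$, $p$ and $\sigma^2$ only, so that a step takes at most $C(\vartheta)\Upsilon$ rounds and
\begin{equation}
\label{eq:gain}
\tn q\le\vartheta\,\big(\tn\xi+I_0\big),\qquad I_0^2=\sum_n\pi_n\big(1+|\xi_n(0)|\big)^4 .
\end{equation}
This holds for every linear network satisfying~(\ref{eq:normal}), all initial states, all admissible $\pi$, and all $\rho$ and $t_1$. The constant $C(\vartheta)$ depends on $\vartheta$ alone.
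\end{theorem}

So noisy one-bit links behave like perfect analog links, up to a perturbation of arbitrarily small gain. It remains to find fast dynamics whose sensitivity to $q$ does not grow with the network.

\subsection{Proof of Convergence of the $\ACM$ Algorithm}

Let $h=\kappa/2$, and fix a damping parameter $\mu\in(0,1]$. Each node has one agent, with state $\xi_n=(d_n,v_n,f_n)$ and $\xi_n(0)=(a_n,0,0)$. The $\ACM$ algorithm is the link protocol applied to
\begin{equation}
\label{eq:cm}
\begin{aligned}
\mathbf d(t+1)&=\mathbf d(t)+h\mathbf v(t)-\mathbf u(t),\\
\mathbf v(t+1)&=(1-h\mu)\mathbf v(t)-h\mathbf f(t)-L\mathbf u(t),\\
\mathbf f(t+1)&=\mathbf f(t)+L\mathbf u(t),
\end{aligned}
\qquad\quad\mathbf c^T\xi_n=h(d_n+v_n).
\end{equation}
This has the form~(\ref{eq:net}) with $\mathbf b=(-1,-1,1)$ and $\mathbf b'=(0,1,-1)$, and~(\ref{eq:normal}) holds. The estimate of node $n$ is the sum of its own moves,
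\[
y_n(t)=\sum_{t'<t}u_n(t'),
\]
which it knows exactly. One may read $v_n$ as a velocity and $d_n$ as the part of the node's value that it has not yet announced.

Put $\alpha=\min(\mu,\gamma/\mu)$ and $\rho^2=1-h\alpha/10$. The next lemma is deterministic. Its constant does not depend on $\gamma$ or $\mu$, and this is what allows acceleration with a fixed alphabet.

\begin{lemma}
\label{lem:energy}
Under Assumption~\textbf{3)}, for every sequence of moves and every $t_1$,
\[
\rho^{-2t_1}\|\mathbf y(t_1)-r\one\|^2+\sum_{t\le t_1}\rho^{-2t}\sum_n|\xi_n(t)|^2\le C\Big(\|\mathbf a\|^2+\sum_{t\le t_1}\rho^{-2t}\|\mathbf q(t)\|^2\Big).
\]
\end{lemma}

\begin{IEEEproof}
A superscript $+$ denotes time $t+1$. Let $\mathbf x=\mathbf y+\mathbf d-r\one$ and $\mathbf e=-\mathbf q/h$. Then $\mathbf u=h(\mathbf d+\mathbf v-\mathbf e)$ and $\mathbf f=L\mathbf y=L(\mathbf x-\mathbf d)$. Substituting in~(\ref{eq:cm}),
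\begin{equation}
\label{eq:closed}
\mathbf d^+=(1-h)\mathbf d+h\mathbf e,\qquad\mathbf x^+=\mathbf x+h\mathbf v,\qquad\mathbf v^+=\mathbf v-h\big[(\mu I+L)\mathbf v+L\mathbf x-L\mathbf e\big].
\end{equation}
Since $\one^TL=0$, we have $\one^T\mathbf v=\one^T\mathbf x=0$ at all times, whatever the defects are. By convexity,
\begin{equation}
\label{eq:d}
\|\mathbf d^+\|^2+0.9h\|\mathbf d\|^2\le\rho^2\|\mathbf d\|^2+h\|\mathbf e\|^2 .
\end{equation}

Take an orthonormal eigenbasis of $L$ on $\one^\perp$. Let $x,v,e$ be the coordinates along an eigenvector with eigenvalue $\lambda\in[\gamma,2]$. Define
\[
m=\mu+\lambda,\qquad\psi=\frac{\alpha+\lambda}{10},\qquad\phi=1-\frac{\psi(m-\psi)}{\lambda},\qquad z=v+\psi x .
\]
We have $m\le3$ and $\psi\le m/10$. Since $\alpha\mu\le\lambda$,
\[
\frac{\psi m}{\lambda}=\frac1{10}\Big(\frac{\alpha\mu}{\lambda}+\alpha+\mu+\lambda\Big)\le\frac12 .
\]
Hence $1/2\le\phi\le1$ and $\psi^2\le\psi(m-\psi)\le\lambda/2$. In these variables~(\ref{eq:closed}) reads
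\[
x^+=x+h(z-\psi x),\qquad z^+=z-h\big[(m-\psi)z+\lambda\phi x-\lambda e\big].
\]
For the energy $\mathcal E=z^2/\lambda+\phi x^2$, the terms in $xz$ of order $h$ cancel:
\[
\mathcal E^+-\mathcal E=-2h\Big[\frac{(m-\psi)z^2}{\lambda}+\psi\phi x^2-ze\Big]+h^2\Big[\frac{((m-\psi)z+\lambda\phi x-\lambda e)^2}{\lambda}+\phi(z-\psi x)^2\Big].
\]
Using $\lambda\le m\le3$, $\lambda\le2$ and $\lambda\le10\psi$, the last bracket is at most $11mz^2/\lambda+31\psi\phi x^2+6e^2$. Also $2ze\le mz^2/(2\lambda)+2e^2$ and $m-\psi\ge0.9m$. As $h\le1/40$,
\[
\mathcal E^+-\mathcal E\le-h\big[mz^2/\lambda+\psi\phi x^2\big]+3he^2 .
\]
The bracket is at least $\alpha\mathcal E/10+z^2+\lambda x^2/20$. Moreover $v^2+\lambda^2x^2\le2z^2+3\lambda x^2$. Therefore
\begin{equation}
\label{eq:E}
\mathcal E^++\frac h{60}\,(v^2+\lambda^2x^2)\le\rho^2\mathcal E+3he^2 .
\end{equation}
At time $0$ we have $z=\psi x$, so $\mathcal E(0)\le x(0)^2$. At all times $x^2\le2\mathcal E$.

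Multiply~(\ref{eq:d}) and~(\ref{eq:E}) by $\rho^{-2t}$, and sum over time and over the eigenvectors. The sums telescope. They bound $\rho^{-2t_1}(\|\mathbf x(t_1)\|^2+\|\mathbf d(t_1)\|^2)$, and the weighted sums of $\|\mathbf d\|^2$, $\|\mathbf v\|^2$ and $\|L\mathbf x\|^2$, by the right side of the lemma. Finally, $\|\mathbf f\|\le\|L\mathbf x\|+2\|\mathbf d\|$ and $\mathbf y-r\one=\mathbf x-\mathbf d$.
\end{IEEEproof}

\begin{theorem}[$\ACM$: convergence and averaging time]
\label{th:cm}
Let Assumptions~\textbf{1)}--\textbf{3)} hold. With a suitable universal $\vartheta$, a step of $\ACM$ takes at most $C\Upsilon$ rounds, and for every $\mathbf a\in\mathbb R^N$ and every $t$,
\begin{equation}
\label{eq:mse}
\E\|\mathbf y(t)-r\one\|^2\le C\Big(1-\frac h{10}\min\big(\mu,\gamma/\mu\big)\Big)^t\sum_n(1+|a_n|)^4 .
\end{equation}
In particular, $\mathbf y(t)\to r\one$ exponentially fast, almost surely. For $\mu=\sqrt\gamma$,
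\begin{equation}
\label{eq:upper}
T(\epsilon)\le C\,\Upsilon\,\frac{\log(1/\epsilon)}{\sqrt\gamma}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Take $\pi=\one$, so that $\|\mathbf a\|\le I_0$. Taking expectations in Lemma~\ref{lem:energy} gives $\tn\xi\le C_1(I_0+\tn q)$ for a universal $C_1\ge1$. Apply Theorem~\ref{th:coding} with $\vartheta=1/(2C_1)$. Then $\tn q\le\frac12\tn q+I_0$, so $\tn q\le2I_0$ for every horizon. Lemma~\ref{lem:energy} now gives~(\ref{eq:mse}). It follows that $\sum_t\rho^{-t}\|\mathbf y(t)-r\one\|^2$ has finite mean, which proves the almost sure statement. For $|a_n|\le1$ the sum in~(\ref{eq:mse}) is at most $16N$, and~(\ref{eq:upper}) follows.
\end{IEEEproof}

The limit is the average itself, so it has neither bias nor variance. By Markov's inequality, for inputs in $[-1,1]$, \emph{all} nodes are within $\epsilon$ of $r$ with probability $1-\delta$ after $C\Upsilon\gamma^{-1/2}\log(N/(\epsilon\delta))$ rounds.

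\subsection{Convergence Rate: A Matching Lower Bound}

Call the channels \emph{Gaussian} if the $J_{nl}(i)$ are Bernoulli$(p)$, the $\zeta_{nl}(i)$ are $\mathcal N(0,\sigma^2)$, and all are independent. In this subsection a protocol may know the graph, use shared randomness, and send arbitrary numbers in $[-1,1]$. The following lemma is proved in Appendix~\ref{app:perc}. Information is measured in nats.

\begin{lemma}
\label{lem:perc}
Let the channels be Gaussian and all degrees at most $3$. Let $X$ be uniform on $\{\pm1\}$, and let $a_l=X$ on a set $V_0$ and $a_l=0$ elsewhere. If node $n$ is at distance at least $k\ge1$ from $V_0$, then under any protocol its view after $i$ rounds has mutual information at most $(C_2i/(k\Upsilon))^k\ln2$ with $X$. Here $C_2$ is universal.
\end{lemma}

\begin{theorem}[Lower bound]
\label{th:lower}
There are universal $c_0,\gamma_0,\epsilon_0>0$ with the following property. For all $\gamma\le\gamma_0$ and $\epsilon\le\epsilon_0$, there is a graph with a weight matrix of gap at least $\gamma$ on which, for Gaussian channels with any $p$ and $\sigma$, every protocol has
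\[
T(\epsilon)\ge c_0\,\Upsilon\,\frac{\log(1/\epsilon)}{\sqrt\gamma}.
\]
\end{theorem}

\begin{IEEEproof}
Let $n_0$ be the largest even integer at most $1/(3\epsilon)$, and let $H$ be the expander of Section~\ref{sec:prelim} on $n_0$ vertices. Form $G$ by replacing each edge of $H$ with a path of $\ell$ edges. Then $n_0\ell\le N\le\frac32n_0\ell$. Give every edge of $G$ weight $1/3$.

\emph{The gap.} For $F:V\to\mathbb R$, let $Q=\sum_{(n,l)\in E}(F_n-F_l)^2$, and let $\overline F$ be the mean of $F$ over the vertices of $H$. Cauchy--Schwarz along each path gives
\[
\sum_{n\in H}(F_n-\overline F)^2\le\ell Q/c_H .
\]
Assign each interior vertex $n$ of a path to an endpoint $n^*$ of that path, and put $n^*=n$ on $H$. Then $\sum_n(F_n-F_{n^*})^2\le\ell^2Q$, and each vertex of $H$ is used at most $3\ell$ times. Hence $\sum_{n\in V}(F_n-\overline F)^2\le(2+6/c_H)\ell^2Q$. The gap is therefore at least $\gamma_0/\ell^2$, where $1/\gamma_0=6+18/c_H$. Take $\ell=\lfloor\sqrt{\gamma_0/\gamma}\rfloor$.

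\emph{The error.} Let $V_0$ be the vertex set of one of the paths, and use the inputs of Lemma~\ref{lem:perc}. Then $r=X|V_0|/N$, with $|V_0|/N\ge2/(3n_0)$. The vertices within distance $j\ell$ of $V_0$ lie on at most $5^j$ paths, so there are at most $2\ell\,5^j$ of them. For $j=\lfloor\log_5(n_0/4)\rfloor$, at least half of the nodes are thus at distance greater than $k=j\ell$ from $V_0$. For small $\epsilon_0$ we have $j\ge1$, and $j$ is of order $\log(1/\epsilon)$.

Let $i\le k\Upsilon/(4C_2)$. By Lemma~\ref{lem:perc}, each of these nodes has information at most $(\ln2)/4$ about $X$. If $\widehat X$ is its conditional mean of $X$, Pinsker's inequality gives $\E\widehat X^2\le(\ln2)/2<1/2$. Its mean square error for $r$ therefore exceeds $\frac12(2/(3n_0))^2$. The average over all nodes exceeds $1/(9n_0^2)\ge\epsilon^2$, for at least one value of $X$. So $T(\epsilon)>k\Upsilon/(4C_2)$.
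\end{IEEEproof}

\begin{corollary}[Minimax averaging time]
Let $T^*(\epsilon)$ be the supremum, over all networks satisfying Assumptions~\textbf{1)}--\textbf{3)}, of the least averaging time of any protocol. For $\gamma\le\gamma_0$ and $\epsilon\le\epsilon_0$,
\[
c_0\,\frac{1+\sigma^2}{p}\,\frac{\log(1/\epsilon)}{\sqrt\gamma}\le T^*(\epsilon)\le C\,\frac{1+\sigma^2}{p}\,\frac{\log(1/\epsilon)}{\sqrt\gamma}.
\]
\end{corollary}

The case $p=1$, $\sigma=0$ is that of perfect links carrying real numbers. Failures, noise and the restriction to one bit together multiply the minimax time by $\Theta(\Upsilon)$.

\subsection{$\ACM$: Generalizations}

\emph{No knowledge of the network.} With $\mu=1$ the algorithm does not use $\gamma$, and its averaging time is $O(\Upsilon\gamma^{-1}\log(1/\epsilon))$. Symmetry of $W$ can also be relaxed to $\pi_nw_{nl}=\pi_lw_{ln}$ with $\pi>0$. The proofs then hold in the norm $\|\cdot\|_\pi$, and the limit is the $\pi$-weighted average. In particular, take $w_{nl}=1/|\Omega_n|$ and $\pi_n=|\Omega_n|$. As in ratio consensus \cite{KDG}, run two copies on the inputs $a_n/|\Omega_n|$ and $1/|\Omega_n|$. The ratio of the two estimates converges to $r$ exponentially fast, almost surely, and a node needs to know only its own degree.

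\emph{Other codes.} Any tree code with a positive constant relative distance can be used, at the cost of different constants in Appendix~\ref{app:coding}. Explicit codes of this kind were recently announced in \cite{DO,Wang}.

\section{$\ACT$: Coded Consensus on a Known Topology}
\label{sec:ct}

The bound~(\ref{eq:upper}) is optimal for the class of networks with a given gap. A particular graph may allow more, if the nodes know its structure.

\subsection{$\ACT$: Problem Formulation and Assumptions}

We keep Assumptions~\textbf{1)} and~\textbf{2)}, and replace~\textbf{3)} by the following.
\begin{itemize}
\item[\textbf{3$'$)}] \textbf{Shortest Path Tree}: A breadth-first spanning tree with root $o$ is given. Let $N_n$ be the size of the subtree rooted at $n$. Node $n$ knows $N_n$, its parent, its children $l$, and their $N_l$.
\end{itemize}
Each node $n$ has two agents, $n^\uparrow$ and $n^\downarrow$, except that $o^\downarrow=o^\uparrow$. For every child $l$ of $n$, put
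\[
w_{n^\uparrow l^\uparrow}=N_l/N_n,\qquad w_{l^\downarrow n^\downarrow}=1,
\]
and let all other weights be zero. Then $W\one\le\one$ and $W^{2D+1}=0$. Let $\mathbf a'$ equal $a_n/N_n$ at $n^\uparrow$, and zero at the remaining agents. The solution of $\mathbf y^*=\mathbf a'+W\mathbf y^*$ is the subtree average at $n^\uparrow$, and is $r$ at every $n^\downarrow$.

The $\ACT$ algorithm is the link protocol for the scalar states $\xi=d$ given by
\begin{equation}
\label{eq:ct}
\mathbf d(0)=\mathbf a',\qquad\mathbf d(t+1)=\mathbf d(t)-\mathbf u(t)+W\mathbf u(t),\qquad\mathbf c=h .
\end{equation}
As before, $\mathbf y(t)=\sum_{t'<t}\mathbf u(t')$. The estimate of node $n$ is $y_{n^\downarrow}(t)$.

\subsection{Performance Analysis of $\ACT$}

\begin{theorem}[$\ACT$: averaging time]
\label{th:ct}
Let $G$ be any connected graph with $N\ge2$.
\begin{itemize}
\item[\textbf{1)}] Under Assumptions~\textbf{1)}, \textbf{2)} and~\textbf{3$'$)}, $\ACT$ with $\vartheta=h/16$ has
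\[
T_{\max}(\epsilon)\le C\,\Upsilon\,\big(D+\log(1/\epsilon)\big).
\]
\item[\textbf{2)}] Suppose the failures and noise are independent of the inputs and of the nodes' randomness; perfect links are allowed. If $\epsilon<1/(3N^2)$, every one-bit protocol has
\[
T_{\max}(\epsilon)\ge\max\big(D,\tfrac12\log_2(1/\epsilon)\big).
\]
\end{itemize}
\end{theorem}

\begin{IEEEproof}
For~1), fix a node $n$, and let $\mathbf i$ be the indicator vector of $n^\downarrow$. The weights $\pi$ are used only in the analysis, so they may depend on $n$. Take
\[
\pi^T=\sum_{j=0}^{2D}4^j\,\mathbf i^TW^j .
\]
Then $\pi^TW\le\pi^T/4$, $\pi_{n^\downarrow}\ge1$ and $\pi^T\one\le2\cdot16^D$. By Jensen's inequality, $\|WX\|_\pi\le\frac12\|X\|_\pi$. From~(\ref{eq:ct}),
\[
\mathbf d^+=(1-h)\mathbf d+hW\mathbf d+(W-I)\mathbf q,\qquad\text{so}\qquad\|\mathbf d^+\|_\pi\le(1-h/2)\|\mathbf d\|_\pi+2\|\mathbf q\|_\pi .
\]
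With $\rho=1-h/4$, this gives $\frac h4\tn d\le\|\mathbf d(0)\|_\pi+2\tn q$. Theorem~\ref{th:coding} gives $2\tn q\le\frac h8(\tn d+I_0)$, and $\|\mathbf d(0)\|_\pi\le I_0\le4\sqrt{\pi^T\one}$. Hence $\tn d^2\le C\,16^D$ for every horizon.

Now $\mathbf d=\mathbf a'+W\mathbf y-\mathbf y=(I-W)(\mathbf y^*-\mathbf y)$, so $\|\mathbf y^*-\mathbf y\|_\pi\le2\|\mathbf d\|_\pi$. Therefore
\[
\E\,(y_{n^\downarrow}(t)-r)^2\le C\,16^D(1-h/4)^{2t},
\]
which proves~1).

For~2), take nodes $n$ and $l$ at distance $D$, and set all inputs other than $a_l$ to zero. After $i<D$ rounds, $\widehat r_n(i)$ does not depend on $a_l$. For one of $a_l=\pm1$, its mean square error is at least $1/N^2>\epsilon^2$.

Next let $a_l$ be uniform on $[-1,1]$, and condition on all other randomness. The $i$ bits broadcast by $l$ determine everything seen by the other nodes, so $\widehat r_n(i)$ takes at most $2^i$ values. Since $r$ is uniform on an interval of length $2/N$, the mean square error is at least $4^{-i}/(3N^2)>4^{-i}\epsilon$. This exceeds $\epsilon^2$ whenever $i\le\frac12\log_2(1/\epsilon)$.
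\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}

The dilemma between bias and variance is not inherent in noisy consensus. Anonymous nodes that broadcast one bit per round reach the exact average at the accelerated noiseless rate, slowed only by the cost $\Upsilon$ of carrying a bit across one link. This is minimax optimal in the accuracy, the gap, the link availability and the noise level. With a known tree and a fixed channel, the optimal one-bit time for small $\epsilon$ is $\Theta(D+\log(1/\epsilon))$ on every graph.

The results have limits. The universal constants are very large, and we have not analyzed the cost of decoding. The bounds depend on the least available link that is used, which can be pessimistic on dense graphs with rarely active links. As in \cite{KM}, receptions from different neighbors do not interfere. We do not know whether time $O(D+\log(N/\epsilon))$ is possible when the topology is unknown.

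\appendices

\section{Proof of Theorem~\ref{th:coding}}
\label{app:coding}

Inequalities between vectors, and products and quotients of vectors, are taken agent by agent. We write $|\xi|$ for the vector $(|\xi_n|)_n$, and a superscript $+$ for time $t+1$. Two facts are used repeatedly. First, $W$ is a contraction in $\ell^2(\pi)$ and in $\ell^4(\pi)$, by Jensen's inequality. Second, since $\rho\ge1/2$,
\begin{equation}
\label{eq:shift}
0\le X^+\le Z\ \text{ for all }t\quad\Longrightarrow\quad\tn X\le\|X(0)\|_\pi+2\tn Z .
\end{equation}
The integer $M$ is chosen at the end. In terms of it, define
\[
K=M+\Lambda+M/\kappa,\qquad K_1=\Lambda(K^2+588),\qquad K_2=K^2\Lambda^2,
\]
\[
\Gamma=8K_2,\qquad\vartheta_1=\frac{\kappa}{16K_1},\qquad\theta=\frac{\vartheta_1^2}{\Gamma^{16}} .
\]

\subsection{Corrupted Letters}

Repeat each bit for $\lceil2k/p\rceil$ rounds. The receiver takes the sign of the sum of its first $k$ unerased receptions. By Assumption~1), the number of unerased receptions dominates a binomial variable of mean at least $2k$. It is below $k$ with probability at most $\mathrm e^{-k/4}\le4/k$. By Assumption~2), the noise in the sum is a martingale with second moment at most $k\sigma^2$. It reaches $k$ in absolute value with probability at most $\sigma^2/k$. Both bounds hold conditionally on the past.

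Take $k=\lceil B(\sigma^2+4)/\theta\rceil$, where $B$ is the number of bits in a letter. The two agents of a node transmit one after the other. A step then takes at most $C(M)\Upsilon$ rounds. Let $\chi_{nl}(t)$ indicate that agent $n$ receives a wrong letter from $l$ in step $t$; it is zero for agents at the same node. If $\mathcal F_t$ is the history before step $t$, then
\begin{equation}
\label{eq:chi}
\PP(\chi_{nl}(t)=1\mid\mathcal F_t)\le\theta .
\end{equation}
Define the \emph{backlog} of a link and its weight by
\[
\beta_{nl}(0)=0,\qquad\beta_{nl}^+=\max(0,\ \beta_{nl}+8\chi_{nl}-1),\qquad\omega_{nl}=\Gamma^{\beta_{nl}}\,\mathbb I\{\beta_{nl}\ge1\}.
\]
Equivalently, $\beta_{nl}(t)$ is the maximum over $0\le j\le t$ of $8\sum_{t-j\le t'<t}\chi_{nl}(t')-j$.

The next lemma says that bursts of errors have small gain when they multiply processes of bounded growth. It needs no independence between links. For a scalar process put $[X]^2=\sum_{t\le t_1}\rho^{-2t}\E X(t)^2$.

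\begin{lemma}
\label{lem:burst}
Let $X_j$ be finitely many nonnegative adapted processes, with deterministic initial values and $X_j^+\le K_2X_j$. For each $j$ let $\omega_j$ be the weight of some link. Then $[\sum_j\omega_jX_j]\le\vartheta_1[\sum_jX_j]$.
\end{lemma}

\begin{IEEEproof}
Let $X=\sum_jX_j$ and $Z=\sum_j\omega_jX_j$. If $\chi_j=0$ then $\omega_j^+\le\omega_j/\Gamma$. If $\chi_j=1$ then $\omega_j^+\le\Gamma^7(1+\omega_j)$. Hence
\[
Z^+\le Z/8+K_2\Gamma^7\sum_j\chi_j(1+\omega_j)X_j .
\]
For $\mathcal F_t$-measurable $z_j\ge0$, we have $(\sum\chi_jz_j)^2\le(\sum z_j)(\sum\chi_jz_j)$. By~(\ref{eq:chi}), its conditional mean is at most $\theta(\sum z_j)^2$. Since $Z(0)=0$ and $K_2\Gamma^7\sqrt\theta=\vartheta_1/8$, the argument of~(\ref{eq:shift}) gives
\[
[Z]\le\tfrac14[Z]+\tfrac14\vartheta_1([X]+[Z]).
\]
The claim follows because $\vartheta_1\le1$.
\end{IEEEproof}

\subsection{Decoding Errors}

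Suppose that at step $t$ the string decoded by $n$ and the true string of $l$ have longest common prefix of length $t-\tau$, with $\tau\ge1$. Their codewords agree before the last $\tau$ letters and differ in at least $\tau/2$ of those. The decoded codeword is at least as close to the received word as the true one. So at least $\tau/4$ of the last $\tau$ letters were corrupted, and $\tau\le\beta_{nl}(t)$.

The two strings give the same scale at time $t-\tau$, and a scale changes by at most a factor $\Lambda$ per step. On $[t-\tau,t]$, both scale sequences therefore lie between $\Lambda^{-2\tau}g_l(t)$ and $\Lambda^{2\tau}g_l(t)$. Each of the last $\tau$ moves is wrong by at most $2M\Lambda^{2\tau}g_l(t)$, and the earlier moves are right. By~(\ref{eq:net}) and~(\ref{eq:normal}), the resulting error in $\widetilde\xi_n(t)$ is at most
\[
w_{nl}\,2^\tau\cdot2M\Lambda^{2\tau}g_l(t)\le w_{nl}\Gamma^\tau g_l(t).
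\]
With $\nu_n=\sum_lw_{nl}\omega_{nl}g_l$, we conclude that at every step
\begin{equation}
\label{eq:dec}
|\widetilde\xi_n-\xi_n|\le\nu_n,\qquad|\widetilde g_{nl}-g_l|\le\omega_{nl}g_l,\qquad g_l/\widetilde g_{nl}\le1+\omega_{nl}.
\end{equation}

The rules for moving and rescaling give $|u|\le\kappa|\widetilde\xi|$, $|u|\le Mg$, $g/\Lambda\le g^+\le\Lambda g$ and $g^+\le g/\Lambda+2R$. With~(\ref{eq:dec}),
\begin{align}
|\xi^+|&\le2|\xi|+|u|+W|u|\le3|\xi|+\nu+\kappa W(|\xi|+\nu),\label{eq:xiplus}\\
g^+&\le g/\Lambda+2|\xi|+2\kappa Wg+4\nu .\label{eq:gplus}
\end{align}

\subsection{The Envelope and the Potential}

Let $S=\sum_{j\ge0}(\kappa W)^j$. Entrywise, $I\le S$ and $\kappa SW\le S$. Define
\begin{equation}
U=S(|\xi|+g),\qquad P=U^2/g .
\end{equation}
Thus $U=|\xi|+g+\kappa WU$ and $g\le U\le P$. The envelope $U_n$ measures the activity near agent $n$, discounted by distance. The potential $P_n$ is much larger than $U_n$ exactly when the scale of $n$ lags behind that activity.

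The envelope cannot grow quickly. Adding~(\ref{eq:xiplus}) and~(\ref{eq:gplus}) gives $|\xi^+|+g^+\le(5I+2\kappa W)(|\xi|+g+\nu)$. Using $|u|\le Mg$ instead gives $|\xi^+|+g^+\le2|\xi|+(M+\Lambda)g+MWg$. Applying $S$,
\begin{equation}
\label{eq:Ugrow}
U^+\le7(U+S\nu),\qquad U^+\le KU .
\end{equation}
Use the first bound at agents where $S\nu\le U$, and the second elsewhere. This gives
\begin{equation}
\label{eq:Usq}
(U^+)^2\le196\,U^2+K^2\,U\cdot S\nu .
\end{equation}
The constant $196$ does not depend on $M$ or $\Lambda$.

Introduce the error terms
\[
Y_n=U_n(S\nu)_n/g_n,\qquad Y'_n=\sum_lw_{nl}\omega_{nl}P_l .
\]
We claim that
\begin{equation}
\label{eq:key}
U^2/g^+\le P/\Lambda+3\big(|\xi|+\Lambda g+\kappa WP\big)+3\Lambda Y+3Y' .
\end{equation}
At an agent with $g_n^+=\Lambda g_n$, the left side equals $P_n/\Lambda$. At any other agent $g_n^+\ge R_n$. There we use $U_n^2\le3(|\xi_n|^2+g_n^2+\kappa^2(WU)_n^2)$ and bound the three terms.

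First, $|\xi_n|^2\le|\xi_n||\widetilde\xi_n|+U_n\nu_n$ and $|\widetilde\xi_n|\le g_n^+$, so $|\xi_n|^2/g_n^+\le|\xi_n|+\Lambda Y_n$. Second, $g_n^2/g_n^+\le\Lambda g_n$. Third, by Cauchy--Schwarz, (\ref{eq:request}) and~(\ref{eq:dec}),
\[
\kappa^2(WU)_n^2\le\Big(\kappa\sum_lw_{nl}\widetilde g_{nl}\Big)\Big(\kappa\sum_lw_{nl}\frac{U_l^2}{\widetilde g_{nl}}\Big)\le g_n^+\,\kappa\sum_lw_{nl}(1+\omega_{nl})P_l .
\]
This proves~(\ref{eq:key}). Dividing~(\ref{eq:Usq}) by $g^+$ and using~(\ref{eq:key}), we obtain a \emph{linear} recursion for the potential:
\begin{equation}
\label{eq:Prec}
P^+\le\frac{196}{\Lambda}P+588\,\kappa WP+588\big(|\xi|+\Lambda g\big)+K_1(Y+Y').
\end{equation}
By the choice of $\Lambda$ and $\kappa$, we have $196/\Lambda+588\kappa\le1/8$.

\subsection{Closing the Estimates}

We apply Lemma~\ref{lem:burst} at each agent $n$ to three families of processes:
\[
(w_{nl}\,g_l)_l,\qquad\big(S_{nm}w_{ml}\,g_l\,U_n/g_n\big)_{m,l},\qquad(w_{nl}P_l)_l .
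\]
By~(\ref{eq:Ugrow}), they grow per step by at most $\Lambda$, $K\Lambda^2$ and $K^2\Lambda$, each of which is at most $K_2$. With the weights $\omega_{nl}$, $\omega_{ml}$ and $\omega_{nl}$, their sums are $\nu_n$, $Y_n$ and $Y'_n$. Without the weights, their sums are $(Wg)_n$, $U_n(SWg)_n/g_n\le P_n/\kappa$ and $(WP)_n$. Squaring and summing against $\pi$,
\begin{equation}
\label{eq:small}
\tn\nu\le\vartheta_1\tn g,\qquad\tn Y\le\frac{\vartheta_1}{\kappa}\tn P,\qquad\tn{Y'}\le\vartheta_1\tn P .
\end{equation}

Since $1/\Lambda+2\kappa+4\vartheta_1\le1/4$, (\ref{eq:shift}) and~(\ref{eq:gplus}) give
\[
\tn g\le2\|g(0)\|_\pi+8\tn\xi .
\]
Since $K_1\vartheta_1(1+1/\kappa)\le1/8$, (\ref{eq:shift}) and~(\ref{eq:Prec}) give
\[
\tn P\le2\|P(0)\|_\pi+2352\big(\tn\xi+\Lambda\tn g\big).
\]
At time $0$ we have $g=\one$ and $P=(S(\one+|\xi|))^2$. The norm of $S$ on $\ell^4(\pi)$ is at most $1/(1-\kappa)$, so $\|g(0)\|_\pi\le\|P(0)\|_\pi\le2I_0$. Hence
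\begin{equation}
\label{eq:Pbound}
\tn P\le C_0\big(\tn\xi+I_0\big),
\end{equation}
where $C_0$ is universal. In particular, $C_0$ does not depend on $M$.

It remains to bound the defect. Clipping is $1$-Lipschitz, so using $\widetilde\xi_n$ in place of $\xi_n$ changes the clipped value by at most $\nu_n$. Clipping the ideal move $z=\mathbf c^T\xi_n$ changes it by at most
\[
|z|\,\mathbb I\{|z|>Mg_n\}\le z^2/(Mg_n)\le P_n/M .
\]
Rounding costs at most $g_n/M\le P_n/M$. So $|q|\le\nu+2P/M$. As $\vartheta_1\le1/M$, (\ref{eq:small}) and~(\ref{eq:Pbound}) give
\[
\tn q\le\frac3M\tn P\le\frac{3C_0}{M}\big(\tn\xi+I_0\big).
\]
Taking $M=\lceil3C_0/\vartheta\rceil$ completes the proof. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:perc}}
\label{app:perc}

\emph{One link.} Let $X\to Z\to Y$ be a Markov chain, where $Z\in[-1,1]$ and $Y$ is the output of one link with input $Z$. We show that
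\begin{equation}
\label{eq:sdpi}
I(X;Y)\le\eta\,I(X;Z)\quad\text{for some }\eta\le\min(1,C/\Upsilon)\text{ depending only on }p\text{ and }\sigma .
\end{equation}
The independent erasure contributes a factor $p$, which suffices if $\sigma\le1$. Let $\sigma>1$, and consider an unerased output. Let $\varphi_z$ be the density of $\mathcal N(z,\sigma^2)$, and let $\delta_x$ be the total variation distance between $P_{Z|X=x}$ and $P_Z$. The difference of these two laws is $\delta_x$ times a difference of probability measures. Bounding divergence by $\chi^2$-divergence and using Jensen's inequality,
\[
D(P_{Y|X=x}\|P_Y)\le\delta_x^2\sup_{|z|,|z'|\le1}\int\frac{(\varphi_z-\varphi_{z'})^2}{\min_{|z''|\le1}\varphi_{z''}} .
\]
At the point $\sigma w$, the ratio $\varphi_z/\varphi_0$ is at least $\mathrm e^{-|w|-1/2}$. Its derivative in $z$ is at most $(|w|+1)\mathrm e^{|w|}/\sigma$ in absolute value. So the integral is at most $C/\sigma^2$. Pinsker's inequality and averaging over $x$ give~(\ref{eq:sdpi}).

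\emph{The network.} For a set of nodes $\mathcal S$, let $O_{\mathcal S}(i)$ consist of all randomness used by the protocol, the inputs in $\mathcal S$, and everything received in $\mathcal S$ during the first $i$ rounds. Put $I_{\mathcal S}(i)=I(X;O_{\mathcal S}(i))$. For a set $F$ of links, let $Y_F$ be their outputs in the next round, and put $\Phi(\mathcal S,F)=I(X;O_{\mathcal S}(i),Y_F)$.

Let $e\notin F$ be a link leaving node $l$. Its input is a function of $O_{\{l\}}(i)$. Applying~(\ref{eq:sdpi}) conditionally on $(O_{\mathcal S}(i),Y_F)$ gives
\[
\Phi(\mathcal S,F\cup\{e\})\le(1-\eta)\,\Phi(\mathcal S,F)+\eta\,\Phi(\mathcal S\cup\{l\},F).
\]
Apply this in turn to each link entering a node of $\mathcal S$. We get $I_{\mathcal S}(i+1)\le\E\,I_{\mathcal S'}(i)$, where $\mathcal S'$ is obtained by opening each such link independently with probability $\eta$ and adding the senders of the open links.

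Iterate from $\mathcal S=\{n\}$ back to round $0$. There, $I_{\mathcal S}(0)$ is zero unless $\mathcal S$ meets $V_0$, and it is never more than $\ln2$. To reach $V_0$, the growing set must follow some path of $k$ links from $n$, opened in $k$ distinct rounds in the right order. This has probability at most
\[
3^k\binom ik\eta^k\le\Big(\frac{3\mathrm e\,\eta\,i}{k}\Big)^k ,
\]
which proves the lemma. \hfill$\blacksquare$

\end{document}
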